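\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ca}{{\rm Ca}}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Taylor's bursting law]{Taylor's bursting law for convex drops in straining Stokes flows}
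\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous drop in a straining flow is expected to have no steady shape once the capillary number $\Ca$ exceeds a critical value.
Taylor's slender-body theory predicts that this value grows like $\lambda^{-1/6}$ as the viscosity ratio $\lambda$ tends to zero.
We prove the nonexistence part of this law for convex drops and the full two-phase Stokes problem: in uniaxial extension, every convex steady drop of revolution with $0<\lambda\leq 8$ satisfies $\Ca\leq C\lambda^{-1/6}$.
Without any symmetry assumption, we obtain a finite critical capillary number for convex drops in every nondegenerate pure straining flow when $\lambda\leq1$.
We also derive Taylor's slender-drop equation as the limit problem for $\lambda\to0$ and deduce that $C$ may be taken equal to $1/4$ for small $\lambda$.
\end{abstract}

\subjclass[2020]{35R35; 35Q35; 76D07; 76D45}
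\keywords{Two-phase Stokes flow; Surface tension; Critical capillary number; Integral identities; Slender drops}

\maketitle

\section{Introduction and main results}\label{SEC:1}

The deformation of a drop by a slow straining flow is the basic model for the formation of emulsions and goes back to Taylor~\cite{Ta34}.
A drop $\Omega\subset\R^3$ of viscosity $\lambda\mu_0$ is suspended in a fluid of viscosity $\mu_0$, the interface $\Gamma:=\p\Omega$ carries the surface tension $\sigma$, and far away the velocity approaches $GEx$.
Here $G>0$ is the rate of strain and $E$ is a symmetric trace-free matrix of operator norm $1$.
The principal example is the uniaxial extension
\[
E_0:=\diag(-1/2,-1/2,1).
\]
We measure lengths in units of $\sigma/(\mu_0G)$ and velocities in units of $\sigma/\mu_0$.
The stress tensor associated with the velocity $u$ and the pressure $p$ is then $T:=2\mu e(u)-p\,{\rm Id}$, where $e(u)$ is the symmetric gradient, $\mu=\lambda$ in $\Omega$, and $\mu=1$ in $\Omega^e:=\R^3\setminus\overline\Omega$.
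The drop keeps its shape if
\begin{subequations}\label{PB}
\begin{equation}\label{PB1}
\left.
\arraycolsep=1.4pt
\begin{array}{rcll}
\dv T=0,\quad \dv u&=&0&\quad\text{in $\R^3\setminus\Gamma$,}\\[0.5ex]
{}[u]=0,\quad [T]n&=&Hn&\quad\text{on $\Gamma$,}\\[0.5ex]
u\cdot n&=&0&\quad\text{on $\Gamma$,}
\end{array}
\right\}
\end{equation}
where $n$ is the outer unit normal, $H:=\dv_\Gamma n$, and $[\,\cdot\,]$ is the outer minus the inner trace.
The disturbance $w:=u-Ex$ and the pressure are required to satisfy
\begin{equation}\label{PB2}
w=O(|x|^{-1}),\qquad |\nabla w|+|p|=O(|x|^{-2})\qquad\text{as $|x|\to\infty$.}
\end{equation}
\end{subequations}
In these units the capillary number $\mu_0Ga/\sigma$, with $a$ the radius of the ball having the volume of the drop, becomes
\[
\Ca(\Omega):=\Big(\frac{3|\Omega|}{4\pi}\Big)^{1/3}.
\]

Experiments \cite{Ta34,BL86}, expansions about the sphere \cite{BA73}, and boundary integral computations \cite{RA78,SL89,EC09} indicate that steady drops cease to exist above a critical capillary number; see the surveys \cite{Ra84,St94}.
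For small $\lambda$, the drops become long and thin before this happens.
Taylor~\cite{Ta64} described them by a slender-body approximation, which was developed by Buckmaster \cite{Bu72,Bu73} and by Acrivos and Lo~\cite{AL78}.
For $E=E_0$ it predicts the critical value
\begin{equation}\label{law}
\Ca\approx 0.148\,\lambda^{-1/6}\qquad\text{as $\lambda\to0$.}
\end{equation}
These arguments are formal.
They also presuppose that the drop is nearly spherical or slender, or they follow one branch of solutions numerically, and so they cannot exclude steady drops of another shape.

The rigorous theory of capillary Stokes flows deals mainly with local well-posedness and with the dynamics near equilibria; see, e.g., \cite{GP97,PS16,MP21}.
In two dimensions there are also exact solutions for inviscid bubbles~\cite{Ri68}.
We are not aware of a proof that the critical capillary number for \eqref{PB} is finite, of any bound on its dependence on $\lambda$, or of a justification of the slender-drop equation.
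In this paper we answer these three questions for convex drops.

\subsection*{Main results}
A \emph{steady drop} is a bounded domain $\Omega$ with ${\rm C}^2$-boundary for which \eqref{PB} has a solution $(u,p)$ that is smooth in $\R^3\setminus\Gamma$ and such that $u$, $\nabla u$, and $p$ extend continuously to $\Gamma$ from either side.
Writing $x=(y,z)\in\R^2\times\R$, we call $\Omega$ a \emph{drop of revolution} if each nonempty section $\{y:(y,z)\in\Omega\}$ is a disc centered at $y=0$.
Our first result bounds the size of steady drops.

\begin{thm}\label{MT1}
There is a universal constant $C$ such that every steady drop $\Omega$ has the following properties.
\begin{itemize}
\item[(i)] If $E=E_0$, $0<\lambda\leq8$, and $\Omega$ is a convex drop of revolution, then
\[
\Omega\subset\{|y|\leq C,\ |z|\leq C\lambda^{-1/2}\}\qquad\text{and}\qquad \Ca(\Omega)\leq C\lambda^{-1/6}.
\]
\item[(ii)] If all eigenvalues of $E$ have modulus at least $\delta>0$, if $0<\lambda\leq1$, and if $\Omega$ is convex, then the inradius of $\Omega$ is at most $C\delta^{-2}$,
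\[
\Omega\subset\{|x|\leq C\delta^{-2}\lambda^{-1/2}\},\qquad\text{and}\qquad \Ca(\Omega)\leq C\delta^{-2}\lambda^{-1/3}.
\]
\item[(iii)] If $E=E_0$, $\lambda=1$, and $\Omega$ is a drop of revolution, not necessarily convex, then $\Ca(\Omega)\leq C$.
\end{itemize}
\end{thm}

The width, the length, and the capillary number in (i) have exactly the orders predicted in \cite{Ta64,Bu73,AL78}.
In particular, slenderness at large capillary number is a conclusion of the theorem.
Our second result identifies the equation satisfied by the limiting shapes.

\begin{thm}\label{MT2}
Let $E=E_0$, and let $\Omega_k$ be convex steady drops of revolution with viscosity ratios $\lambda_k\to0$ and $\lambda_k^{1/6}\Ca(\Omega_k)\to\kappa>0$.
Then a subsequence of the sets
\[
D_k:=\{(y,\lambda_k^{1/2}z):(y,z)\in\Omega_k\}
\]
converges in the Hausdorff distance to $D=\{(y,s):|y|<R(s),\ s_-<s<s_+\}$, where $s_-\leq0\leq s_+$.
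The function $R$ is positive and concave, it tends to zero at each endpoint $s_\pm$ different from $0$, and it solves Taylor's equation
\begin{equation}\label{ODE}
\Big(\frac{1+2sR'}{R}\Big)'=\frac{8s}{R^2}\qquad\text{in $\mathcal{D}'((s_-,s_+))$.}
\end{equation}
Moreover, $\kappa<1/4$.
Consequently, there is $\lambda_0>0$ such that no convex steady drop of revolution exists if
\[
0<\lambda<\lambda_0\qquad\text{and}\qquad \Ca\geq\tfrac14\,\lambda^{-1/6}.
\]
\end{thm}

The relation to the constant in \eqref{law}, and the limits of our results, are as follows.

\begin{rem}\label{Rem:1}\,
\begin{itemize}
\item[(a)] For $0<R_0<1/4$, the parabola $R=R_0-4s^2/(1-4R_0)$ solves \eqref{ODE} and corresponds to $\kappa^3=\frac25R_0^{5/2}(1-4R_0)^{1/2}$.
The maximum is attained at $R_0=5/24$ and gives the value $0.148$.
Equation \eqref{ODE} has further solutions, which are not analytic at $s=0$ and are discarded in \cite{AL78} by a matching argument.
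We do not justify this selection, and the constant $1/4$ covers all concave solutions.
\item[(b)] We prove upper bounds only. The existence of steady drops with $\Ca$ of order $\lambda^{-1/6}$ is not established here.
\item[(c)] Apart from Theorem~\ref{MT1}~(iii), convexity is essential to the proofs. Larger viscosity ratios and the planar extension, for which $\det E=0$, are not covered.
\end{itemize}
\end{rem}

The main difficulty is to exclude large drops that are not thin, on which surface tension has almost no effect.
The energy identity alone does not do this, because it contains a term of indefinite sign proportional to $\lambda-1$.
We remove this term with a second identity, obtained by integrating the null Lagrangian $\tr((\nabla w)^2)$ over each phase.
Since $u$ is tangent to $\Gamma$, the interface contributes only $\int_\Gamma\II(u,u)\dd S$, which is nonnegative for convex drops.
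The underlying formula is that of Reilly and Grisvard \cite{Re77}, \cite[Theorem~3.1.1.1]{Gr85}, and adding a null Lagrangian to an energy is the idea of the translation method for composites~\cite{Mi02}.
The outcome is that both the volume and the dissipation are controlled by the area of the interface, so that a large steady drop is thin.
A thin drop is stretched by the ambient flow unless the liquid inside it flows back, and the dissipation of this return flow limits its length.
The same estimates provide the compactness needed for Theorem~\ref{MT2}.

\subsection*{Outline}
Section~\ref{SEC:2} fixes the notation.
The integral identities and the resulting dissipation estimate are derived in Section~\ref{SEC:3}.
Theorem~\ref{MT1} is proved in Section~\ref{SEC:4} and Theorem~\ref{MT2} in Section~\ref{SEC:5}.
Appendix~\ref{SEC:A} contains two classical inequalities in the form in which we use them.

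\section{Notation and Conventions}\label{SEC:2}

We write $A:B:=\tr(A^\top B)$ and $|A|^2:=A:A$ for matrices.
The normalization of $E$ implies $3/2\leq|E|^2\leq2$.
The second fundamental form of $\Gamma$ is $\II(\tau,\tau):=\tau\cdot\p_\tau n$, and $|\Gamma|$ is the area of $\Gamma$.
Cylindrical coordinates are denoted by $(r,\theta,z)$, with $r=|y|$, and $v^\perp$ is the component of a vector $v$ in the $y$-plane.
In Sections~\ref{SEC:3} and \ref{SEC:4}, the letters $C$ and $c$ denote positive universal constants.

With a steady drop we associate the quantities
\begin{align*}
V&:=|\Omega|,&\cI&:=\int_\Omega|e(w)|^2\dd x,&\cO&:=\int_{\Omega^e}|e(w)|^2\dd x,\\
&&b&:=\int_\Omega E:e(w)\dd x,& S&:=-\int_\Gamma n\cdot En\dd S,
\end{align*}
and we note that $S\leq|\Gamma|$.

The space $\dot H^1$ consists of all $v\in L_6(\R^3)^3$ with $\nabla v\in L_2$, and it contains $w$.
Smooth compactly supported fields are dense in $\dot H^1$, so that integration by parts gives
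\begin{equation}\label{Korn}
\int_{\R^3}\tr((\nabla v)^2)\dd x=\|\dv v\|_2^2,\qquad 2\|e(v)\|_2^2=\|\nabla v\|_2^2+\|\dv v\|_2^2,\qquad v\in\dot H^1.
\end{equation}
In particular, $\|\nabla w\|_2^2=2(\cI+\cO)$.

If $\Omega$ is convex, John's theorem \cite{Jo48} provides a point $x_0$ and a centered open ellipsoid $\cE$, with semi-axes $a_1\geq a_2\geq a_3$, such that
\begin{equation}\label{John}
x_0+\cE\subset\Omega\subset x_0+3\cE.
\end{equation}
Then $(x-x_0)\cdot n\geq a_3$ on $\Gamma$, and the divergence theorem yields
\begin{equation}\label{area}
|\Gamma|\leq 3V/a_3.
\end{equation}

\section{A dissipation estimate based on integral identities}\label{SEC:3}

In this section $\Omega$ is a steady drop.
Our aim is Proposition~\ref{Prop:1}, which bounds the dissipation by the surface term $S$.

\subsection*{The energy and transport identities}
We first collect the direct consequences of \eqref{PB}.

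\begin{lemma}\label{L:1}
Let $v$ be a divergence-free field that either belongs to ${\rm C}^\infty_c(\R^3)^3$ or has the regularity and decay of $w$. Then
\begin{equation}\label{weak}
2\int_{\R^3}\mu\, e(w):e(v)\dd x+2(\lambda-1)\int_\Omega E:e(v)\dd x+\int_\Gamma Hv\cdot n\dd S=0.
\end{equation}
Furthermore,
\begin{equation}\label{energy}
S=2\lambda\cI+2\cO+2(\lambda-1)b
\end{equation}
and
\begin{equation}\label{transport}
\int_\Omega u\cdot\nabla f\dd x=0,\qquad f\in{\rm C}^1(\overline\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The tensor $T-2E$ is divergence-free in each phase, its normal component jumps by $Hn$, and it is $O(|x|^{-2})$.
Multiplying its divergence by $v$ and integrating by parts gives \eqref{weak}.
Since $w\cdot n=-Ex\cdot n$ on $\Gamma$ and $\tr E=0$, we have
\[
\int_\Gamma Hw\cdot n\dd S=-\int_\Gamma\dv_\Gamma(Ex)\dd S=-S,
\]
and \eqref{energy} is the case $v=w$.
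Finally, \eqref{transport} holds because $\dv u=0$ and $u\cdot n=0$.
\end{proof}

Let now $E=E_0$, and let $\Omega$ be a drop of revolution whose section at height $z$ has radius $\rho(z)\geq0$.
Choosing $f=f(z)$ in \eqref{transport}, we see that the flux of $u$ through almost every section vanishes; that is,
\begin{equation}\label{flux}
\int_{\{|y|<\rho(z)\}}w_z(y,z)\dd y=-\pi z\rho(z)^2.
\end{equation}
Moreover, $-n\cdot E_0n=\frac32n_r^2-1$ and $0\leq n_r\leq1$, while $\int_\Gamma n_r\dd S=\int_\Omega r^{-1}\dd x=2\pi\int\rho\dd z$. Therefore
\begin{equation}\label{side}
S+|\Gamma|\leq3\pi\int_\R\rho\dd z.
\end{equation}

\subsection*{An identity of Reilly type}
The next lemma, valid for general $E$ and $\Omega$, expresses the indefinite term $b$ in \eqref{energy} through quantities that have a sign when $\Omega$ is convex.

\begin{lemma}\label{L:2}
It holds that
\begin{equation}\label{Reilly}
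\cO=2b+|E|^2V+\int_\Gamma\II(u,u)\dd S+\frac12\int_{\Omega^e}|\curl w|^2\dd x.
\end{equation}
\end{lemma}

\begin{proof}
In $\Omega$ we have $\tr((\nabla u)^2)=\dv(\p_uu)$, because $\dv u=0$.
Differentiating $u\cdot n=0$ along the tangent vector $u$ gives $n\cdot\p_uu=-\II(u,u)$ on $\Gamma$.
As $\nabla u=\nabla w+E$, it follows that
\[
-\int_\Gamma\II(u,u)\dd S=\int_\Omega\tr((\nabla u)^2)\dd x=\int_\Omega\tr((\nabla w)^2)\dd x+2b+|E|^2V.
\]
On the other hand, \eqref{Korn} and the pointwise identity $\tr((\nabla w)^2)=|e(w)|^2-\frac12|\curl w|^2$ imply
\[
\int_\Omega\tr((\nabla w)^2)\dd x=-\int_{\Omega^e}\tr((\nabla w)^2)\dd x=-\cO+\frac12\int_{\Omega^e}|\curl w|^2\dd x.
\]
The two relations together give \eqref{Reilly}.
\end{proof}

\subsection*{The dissipation estimate}
For $\lambda\leq1$ it suffices to combine the two lemmas.
For $\lambda>1$ we use instead that the rate of strain of a flow tangent to $\Gamma$ cannot be close to a nonzero multiple of $E_0$.

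\begin{prop}\label{Prop:1}
Let $\Omega$ be convex.
\begin{itemize}
\item[(i)] If $0<\lambda\leq1$, then
\begin{equation}\label{key1}
2\lambda\cI+(1+\lambda)\cO+(1-\lambda)|E|^2V\leq S.
\end{equation}
\item[(ii)] If $1\leq\lambda\leq8$, $E=E_0$, and $\Omega$ is a drop of revolution, then $\cI+\cO+V\leq CS$.
\end{itemize}
\end{prop}

\begin{proof}
Convexity and \eqref{Reilly} give $-2b\geq|E|^2V-\cO$.
We multiply this inequality by $1-\lambda\geq0$ and insert it into \eqref{energy} to obtain \eqref{key1}.

To prove (ii), set
\[
X:=\int_\Omega|e(u)|^2\dd x\qquad\text{and}\qquad m:=\int_\Omega E:e(u)\dd x.
\]
Then $b=m-|E|^2V$ and $\cI=X-2m+|E|^2V$, so that \eqref{energy} reads
\begin{equation}\label{energy2}
S/2=\lambda X-(\lambda+1)m+|E|^2V+\cO.
\end{equation}
Let $\varphi:=\rho(z)^2-r^2$.
Since $E_0:e(u)=-\frac32\dv_yu^\perp$, an integration by parts in each section and \eqref{transport} with $f=r^2$ show that
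\[
\int_\Omega\varphi\, E:e(u)\dd x=-\frac32\int_\Omega u\cdot\nabla(r^2)\dd x=0.
\]
Hence $m=\int_\Omega(1-t\varphi)E:e(u)\dd x$ for each $t\in\R$.
We apply the Cauchy--Schwarz inequality and minimize over $t$ to get $m^2\leq(1-\beta)|E|^2VX$, where
\[
\beta:=\frac{\big(\int_\Omega\varphi\dd x\big)^2}{V\int_\Omega\varphi^2\dd x}
=\frac34\,\frac{\big(\int\rho^4\dd z\big)^2}{\int\rho^2\dd z\int\rho^6\dd z}\geq\frac34\cdot\frac{21}{25}=0.63
\]
by Lemma~\ref{L:A2}.
Since $(\lambda+1)^2/(4\lambda)\leq81/32$ for $1\leq\lambda\leq8$, we conclude that
\[
\lambda X-(\lambda+1)m\geq-0.37\,\frac{(\lambda+1)^2}{4\lambda}|E|^2V\geq-0.94\,|E|^2V.
\]
Thus \eqref{energy2} yields $V\leq CS$.
Finally, \eqref{energy} and $|b|\leq|E|(V\cI)^{1/2}$ imply
\[
\cI+\cO\leq S/2+7|E|(V\cI)^{1/2}\leq S/2+\cI/2+CV,
\]
and (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{MT1}}\label{SEC:4}

It remains to show that a long thin drop dissipates more than Proposition~\ref{Prop:1} allows.
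The following lemma serves this purpose.
It matters that the full gradient, which is controlled only with a factor $\lambda^{-1}$, appears with the square of the smallest semi-axis in \eqref{John}.

\begin{lemma}\label{L:3}
If $\Omega$ is a convex steady drop, then
\[
\|w\|_{L_2(\Omega)}^2\leq C\big(a_1a_3\,\cO+a_3^2\|\nabla w\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Let $d$ be a unit vector along the shortest axis of $\cE$ and set $h:=6a_3d$.
By \eqref{John}, the half-space $\bH:=\{(x-x_0)\cdot d>3a_3\}$ lies in $\Omega^e$ and contains $\Omega+h$.
The set $\Omega+h$ has width at most $6a_3$ in the direction $d$, and its sections orthogonal to $d$ have area at most $9\pi a_1^2$.
H\"older's inequality on these sections and Lemma~\ref{L:A1} therefore give
\[
\|w\|_{L_2(\Omega+h)}^2\leq Ca_3a_1\cO.
\]
The claim follows because $\|w(\cdot+h)-w\|_2\leq|h|\,\|\nabla w\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
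We begin with an argument common to (i) and (ii), setting $\delta:=1/2$ in case (i).
Proposition~\ref{Prop:1} and \eqref{area} show that $S\geq0$ and
\begin{equation}\label{diss}
\lambda\|\nabla w\|_2^2+\cO\leq C|\Gamma|\leq CV/a_3.
\end{equation}
If $\lambda\leq1/2$, then \eqref{key1} gives in addition $\frac34V\leq|\Gamma|\leq3V/a_3$; that is,
\begin{equation}\label{thin}
a_3\leq4\qquad\text{for $\lambda\leq1/2$.}
\end{equation}

The choice $f=x\cdot Ex/2$ in \eqref{transport} leads to $\int_\Omega|Ex|^2\dd x=-\int_\Omega w\cdot Ex\dd x$, and so $\|Ex\|_{L_2(\Omega)}\leq\|w\|_{L_2(\Omega)}$.
Define $L>0$ by $L^2V=\int_\Omega|x|^2\dd x$.
By \eqref{John} we have $L^2V\geq|\cE|a_1^2/5$ and $V\leq27|\cE|$, hence $a_1\leq CL$.
Lemma~\ref{L:3} and \eqref{diss} now imply
\begin{equation}\label{length}
\delta^2L^2\leq V^{-1}\|w\|_{L_2(\Omega)}^2\leq C\Big(L+\frac{a_3}{\lambda}\Big).
\end{equation}
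For $\lambda\geq1/2$ we use $a_3\leq a_1\leq CL$ in \eqref{length} and obtain $L\leq C\delta^{-2}$.
For $\lambda\leq1/2$ we use \eqref{thin} and obtain $L\leq C(\delta^{-2}+\delta^{-1}\lambda^{-1/2})$.
Some point of $\Omega$ has modulus at most $L$, and the diameter of $\Omega$ is at most $6a_1$.
In both cases we thus have
\begin{equation}\label{sizes}
a_3\leq C\delta^{-2}\qquad\text{and}\qquad\Omega\subset\{|x|\leq C\delta^{-2}\lambda^{-1/2}\}.
\end{equation}
Since the inradius is at most $3a_3$ and $V\leq Ca_1^2a_3$, this proves (ii).
\medskip

To complete the proof of (i), let $\rho_*:=\sup\rho$ and let $l$ be the length of the interval $\{\rho>0\}$.
The projection of $\Omega$ onto the $y$-plane is a disc of radius $\rho_*$.
Hence \eqref{side} and $S\geq0$ give $2\pi\rho_*^2\leq|\Gamma|\leq3\pi\rho_*l$, so that $l\geq2\rho_*/3$.
The set $\overline\Omega$ contains a disc of radius $\rho_*$ and a segment of length $l$ orthogonal to it.
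Its width is therefore at least $c\rho_*$ in every direction, and $\rho_*\leq Ca_3\leq C$.
Together with \eqref{sizes}, this is the inclusion claimed in (i), and it implies $V\leq C\lambda^{-1/2}$.
\medskip

In case (iii), set $P:=\int\rho\dd z$.
By \eqref{energy} we have $S=\|\nabla w\|_2^2$, so that \eqref{side} yields $\|\nabla w\|_2^2+|\Gamma|\leq3\pi P$.
From \eqref{flux}, Jensen's inequality, and Sobolev's inequality we infer that
\[
\pi\int_\R z^6\rho^2\dd z\leq\|w\|_6^6\leq CP^3.
\]
Splitting the integral $P$ at $|z|=t$ and applying the Cauchy--Schwarz inequality to both parts, we get $P\leq C(t^{1/2}V^{1/2}+t^{-5/2}P^{3/2})$.
For $t=(P^3/V)^{1/6}$ this becomes $P\leq CV^{5/12}P^{1/4}$, or $P\leq CV^{5/9}$.
The isoperimetric inequality finally gives $V^{2/3}\leq C|\Gamma|\leq CV^{5/9}$, whence $V\leq C$.
\end{proof}

\section{Proof of Theorem~\ref{MT2}}\label{SEC:5}

Throughout this section $\Omega_k$ is as in Theorem~\ref{MT2}, $w_k$ is the corresponding disturbance, and $\e=\e_k:=\lambda_k^{1/2}$.
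Constants do not depend on $k$.
The field $w_k$ is invariant under rotations about the $z$-axis.
Indeed, a rotated copy also satisfies \eqref{weak}, and testing both identities with the difference shows that the difference vanishes.

We use the variable $s=\e z$ and regard all fields as functions of $(y,s)$, without rescaling their components.
The symbol $e(\cdot)$ still denotes the symmetric gradient with respect to $(y,z)$, but $L_p$-norms are now taken with respect to ${\rm d}y\dd s$.
Theorem~\ref{MT1}~(i) and \eqref{side} give $|\p\Omega_k|\leq C/\e$, so that \eqref{diss} turns into
\begin{equation}\label{bounds}
\|\e\nabla_yw_k\|_{2}+\|\e\, e(w_k)\|_2+\|e(w_k)\|_{L_2(\R^3\setminus D_k)}\leq C.
\end{equation}

The convex sets $D_k=\{|y|<R_k(s)\}$ are uniformly bounded, and $|D_k|\to4\pi\kappa^3/3>0$.
By Blaschke's selection theorem we may assume that they converge to a convex set
\[
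D=\{(y,s):|y|<R(s),\ s\in J\},\qquad J=(s_-,s_+),
\]
with $R$ positive and concave on $J$. We extend $R$ by zero and note that
\begin{equation}\label{kappa}
\kappa^3=\frac34\int_JR^2\dd s.
\end{equation}
By concavity, $R_k\to R$ locally uniformly in $J$, and $R_k'\to R'$ almost everywhere in $J$ with locally uniform bounds.

\begin{lemma}\label{L:4}
Set $U_k:=\e w_{k,z}$. The fields $\e w_k$ are bounded in $L_{2,\rm loc}(\R^3)$ and, along a subsequence, $U_k\rightharpoonup U$ in $L_{2,\rm loc}$ and $\nabla_yU_k\rightharpoonup\nabla_yU$ in $L_2$. Moreover:
\begin{itemize}
\item[(i)] $U=0$ outside $D$, and $\int U(y,s)\dd y=-\pi sR(s)^2$ for almost all $s$;
\item[(ii)] the traces $U_k|_{r=R_k(s)}$ tend to zero in $L_{1,\rm loc}(J)$;
\item[(iii)] $R$ tends to zero at each endpoint of $J$ different from $0$.
\end{itemize}
\end{lemma}

\begin{proof}
A closed ball $B$ disjoint from $\overline D$ is separated from $D_k$ by a plane when $k$ is large.
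In the original variables, $B$ thus lies in a half-space outside $\Omega_k$, and $\cO\leq C/\e$.
Lemma~\ref{L:A1} gives
\[
\int_B|\e w_k|^6\dd y\dd s\leq C\e^7\cO^3\leq C\e^4.
\]
Therefore $\e w_k\to0$ in $L_{6,\rm loc}(\R^3\setminus\overline D)$.
Together with \eqref{bounds} and Poincar\'e's inequality in $y$, this yields the local $L_2$-bound, the weak convergence, and $U=0$ outside $D$.
By \eqref{flux}, $\int U_k\mathbf 1_{D_k}\dd y=-\pi sR_k^2$.
Since $\mathbf 1_{D_k}\to\mathbf 1_D$ in $L_2$, we obtain (i).

Let $J'\subset J$ be compact and $t>0$ small.
For large $k$ we have $|R_k-R|<t$ on $J'$, and therefore
\[
\big|U_k|_{r=R_k(s)}\big|\leq\frac1t\int_{R+t}^{R+2t}|U_k|\dd r+\int_{R-t}^{R+2t}|\p_rU_k|\dd r,\qquad s\in J'.
\]
After integration over $J'$, the first term on the right tends to zero as $k\to\infty$.
The second one is at most $C(J')t^{1/2}$ by \eqref{bounds}.
This proves (ii).

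For (iii), choose a radial function $\chi\in{\rm C}_c^\infty(\R^2)$ equal to $1$ on a disc that contains all sections of all $D_k$, and set $F_k(s):=\int U_k\chi\dd y$.
By (i), $F_k\to-\pi sR^2$ in $\mathcal D'(\R)$.
As $\p_sU_k=-\dv_yw_k^\perp$, we have $F_k'=\int w_{k,r}\,\p_r\chi\dd y$.
Now $w_{k,r}/r$ is the $\theta\theta$-component of $e(w_k)$, and the integrand is supported outside $D_k$.
Hence $F_k'$ is bounded in $L_2(\R)$ by \eqref{bounds}.
It follows that $sR^2\in H^1(\R)$, which implies (iii).
\end{proof}

We can now pass to the limit in \eqref{weak}.
The test fields have a large axial component inside the drop and are close to the field of a line source outside.

\begin{prop}\label{Prop:2}
The function $\Pi:=(1+2sR')/R$ satisfies $\Pi'=8s/R^2$ in $\mathcal D'(J)$.
\end{prop}

\begin{proof}
Let $\zeta\in{\rm C}^\infty_c(D)$ be radial in $y$, and define
\[
\Phi(r,s):=\int_0^r\zeta(t,s)\,t\dd t,\qquad q(s):=\frac1{2\pi}\int_{\R^2}\zeta(y,s)\dd y.
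\]
Then $q\in{\rm C}^\infty_c(J)$. For large $k$ we have $\supp\zeta\subset D_k$, and $\Phi=q$ outside $D_k$.
Fix a smooth function $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.
The stream function $\e^{-1}\Phi(r,\e z)\eta(\e r)$ generates the field $v=v_re_r+v_ze_z$ with
\[
v_r=-\frac{\p_s\Phi}{r}\,\eta(\e r),\qquad v_z=\e^{-1}\zeta+\frac{q}{r}\,\eta'(\e r)
\]
for large $k$.
This field is divergence-free in the variables $(y,z)$ and has compact support.
It is smooth, because $\Phi/r^2=\int_0^1\zeta(ty,s)t\dd t$.
We insert $v$ into \eqref{weak}, multiply by $\e$, and treat the resulting terms one by one.
\medskip

\noindent{\em The interior terms.}
In $D_k$ we have $\eta(\e r)=1$, and $\e\,e(v)$ converges uniformly to the symmetric part of $e_z\otimes\nabla_y\zeta$.
Since $\lambda_k=\e^2$, we infer from \eqref{bounds} and Lemma~\ref{L:4} that
\begin{align*}
2\lambda_k\int_{D_k}e(w_k):e(v)\dd y\dd s&=\int_{D_k}\big(\nabla_yU_k+\e\,\p_s(\e w_k^\perp)\big)\cdot\nabla_y\zeta\dd y\dd s+o(1)\\
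&\to\int_D\nabla_yU\cdot\nabla_y\zeta\dd y\dd s,
\end{align*}
where the second summand is integrated by parts in $s$.
The term containing $E$ vanishes, because $E_0:e(v)=\frac32\p_s\zeta$ in $D_k$.
\medskip

\noindent{\em The exterior term.}
Outside $D_k$, the field $v$ is supported where $s\in\supp q$, and there $r$ is bounded away from zero.
Direct differentiation gives
\[
e(v)=\frac{q'}{r^2}\,(e_r\otimes e_r-e_\theta\otimes e_\theta)+O\Big(\frac{\e}{r}\,\mathbf 1_{\{\e r\leq2\}}+\frac{1}{r^{2}}\,\mathbf 1_{\{\e r\geq1\}}\Big).
\]
The remainder has $L_2$-norm $O(\e|\log\e|^{1/2})$ and is negligible by \eqref{bounds}.
Furthermore,
\[
e(w_k):(e_r\otimes e_r-e_\theta\otimes e_\theta)=r\,\p_r(w_{k,r}/r),
\]
so that the integration in $r$ can be carried out:
\[
2\int_{\R^3\setminus D_k}e(w_k):e(v)\dd y\dd s=-4\pi\int_Jq'\,\frac{w_{k,r}}{r}\Big|_{r=R_k(s)}\dd s+o(1).
\]
The condition $u\cdot n=0$ states that $w_{k,r}=R_k/2+R_k'(s+U_k)$ for $r=R_k(s)$.
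In view of Lemma~\ref{L:4}~(ii) and $\int q'\dd s=0$, the exterior term converges to $-4\pi\int_Jq'sR'/R\dd s$.
\medskip

\noindent{\em The surface term.}
On the interface we have $v=-q'e_r/R_k$ and
\[
H=\frac{1}{R_k(1+\e^2R_k'^2)^{1/2}}-\e^2\Big(\frac{R_k'}{(1+\e^2R_k'^2)^{1/2}}\Big)'.
\]
Integrating the second summand by parts, we find
\[
\e\int_{\p\Omega_k}Hv\cdot n\dd S=-2\pi\int_Jq'H\dd s\to-2\pi\int_J\frac{q'}R\dd s.
\]

Adding the three limits, we arrive at
\begin{equation}\label{limit}
\int_D\nabla_yU\cdot\nabla_y\zeta\dd y\dd s=2\pi\int_J\Pi q'\dd s.
\end{equation}
We first take $\zeta=\zeta_1(s)\zeta_2(y)$ with $\int\zeta_2\dd y=0$, so that $q=0$.
As $U$ is radial in $y$, it follows for almost all $s\in J$ that $\Delta_yU(\cdot,s)$ equals a constant $g(s)$ in the disc $\{|y|<R(s)\}$.
By Lemma~\ref{L:4}~(i), $U(\cdot,s)$ has zero trace on the boundary of this disc, whence $U=g(r^2-R^2)/4$.
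The flux relation in the same lemma then gives $g=8s/R^2$.
For general $\zeta$, \eqref{limit} now reads $-\int_Jgq\dd s=\int_J\Pi q'\dd s$.
Every $q\in{\rm C}^\infty_c(J)$ arises from some $\zeta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
In view of Lemma~\ref{L:4}~(iii) and Proposition~\ref{Prop:2}, we have to show that $s_-\leq0\leq s_+$ and $\kappa<1/4$.
Equation \eqref{ODE} is invariant under $s\mapsto-s$.
By \eqref{kappa}, it is therefore enough to prove that $l:=s_+>0$ implies
\begin{equation}\label{goal}
s_-\leq0\qquad\text{and}\qquad M:=\int_0^lR^2\dd s<\frac1{96}.
\end{equation}

Let $s_0:=\max\{s_-,0\}$.
On $(s_0,l)$, the function $\Pi$ is increasing and of class ${\rm C}^1$, and $R$ is of class ${\rm C}^2$.
If $R(s_0+)=0$, then $R'>0$ near $s_0$ by concavity.
Thus $\Pi\geq1/R\to\infty$ as $s\searrow s_0$, which contradicts the monotonicity of $\Pi$.
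Hence $R(s_0+)>0$, and Lemma~\ref{L:4}~(iii) forces $s_0=0$.
Concavity also gives
\[
R(2s)-R(s)\leq sR'(s)\leq R(s)-R(0+)
\]
for small $s>0$. Consequently, $\Pi(0+)=1/R(0+)$ and $\Pi>0$ on $(0,l)$.

The function $h:=2sR'=R\Pi-1$ thus satisfies $h>-1$ and
\[
h'=\frac{\Pi}{2s}\,h+\frac{8s}R.
\]
If $h$ were nonnegative at some point, it would be positive to the right of it, contrary to $R(l-)=0$.
Therefore $-1<2sR'<0$ on $(0,l)$.
In particular, $\gamma:=-R'$ is positive and nondecreasing, and $R(s)=\int_s^l\gamma\dd t$ gives
\begin{equation}\label{Hardy}
M=2\int_0^l\gamma(t)\int_0^ts\gamma(s)\dd s\dd t\leq\int_0^lt^2R'(t)^2\dd t.
\end{equation}

We now multiply \eqref{ODE} by $sR^2$ and integrate over $(0,l)$.
The boundary term $sR(1+h)$ vanishes at both ends, and we obtain
\[
\frac{8l^3}3=-\int_0^l(1+2sR')(R+2sR')\dd s=\int_0^lR\dd s+M-4\int_0^ls^2R'^2\dd s.
\]
By \eqref{Hardy}, the Cauchy--Schwarz inequality, and the inequality between the arithmetic and geometric means,
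\[
(lM)^{1/2}\geq5\cdot\frac{3M}5+\frac{8l^3}3\geq6\Big(\frac{3M}5\Big)^{5/6}\Big(\frac83\Big)^{1/6}l^{1/2}.
\]
Hence $M^{-2}\geq6^6(3/5)^5(8/3)>9674>96^2$, which proves \eqref{goal}.

If the last assertion of the theorem failed, there would be convex steady drops of revolution with $\lambda_k\to0$ and $\lambda_k^{1/6}\Ca(\Omega_k)\geq1/4$.
These numbers are bounded by Theorem~\ref{MT1}~(i).
A subsequence would therefore converge to some $\kappa\geq1/4$, which we have just excluded.
\end{proof}

\appendix
\section{Two auxiliary inequalities}\label{SEC:A}

The first result is a form of Korn's inequality in a half-space, which we prove by Nitsche's reflection~\cite{Ni81}.

\begin{lemma}\label{L:A1}
There is a universal constant $C$ such that, for every half-space $\bH\subset\R^3$, every plane $\Sigma\subset\bH$, and every $v\in\dot H^1$,
\[
\|v\|_{L_6(\bH)}+\|v\|_{L_4(\Sigma)}\leq C\|e(v)\|_{L_2(\bH)}.
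\]
\end{lemma}

\begin{proof}
We may assume that $\bH=\{z>0\}$. With $A_j:=\diag(1,1,-j)$, define $\tilde v:=v$ in $\bH$ and
\[
\tilde v(x):=3A_1v(A_1x)-2A_2v(A_2x)\qquad\text{for $z<0$.}
\]
Since $3A_1-2A_2={\rm Id}$, the traces on $\p\bH$ agree and $\tilde v\in\dot H^1$.
The symmetric gradient of $A_jv(A_jx)$ is $A_je(v)(A_jx)A_j$.
Thus Sobolev's inequality and \eqref{Korn} give
\[
\|\tilde v\|_6+\|\nabla\tilde v\|_2\leq C\|e(\tilde v)\|_2\leq C\|e(v)\|_{L_2(\bH)}.
\]
It remains to note that $\|\tilde v\|_{L_4(\Sigma)}^4\leq4\int|\tilde v|^3|\p_z\tilde v|\dd x\leq4\|\tilde v\|_6^3\|\nabla\tilde v\|_2$.
\end{proof}

The second result is a special case of Borell's reverse Lyapunov inequality~\cite{Bo73}.

\begin{lemma}\label{L:A2}
If $\rho$ is positive and concave on a bounded interval, then
\[
25\Big(\int\rho^4\dd z\Big)^2\geq21\int\rho^2\dd z\int\rho^6\dd z.
\]
\end{lemma}

\begin{proof}
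The function $\ell(t):=|\{\rho>t\}|$ is concave on $[0,\sup\rho)$ and vanishes beyond this interval, and $\int\rho^j\dd z=j\int_0^\infty t^{j-1}\ell\dd t$.
For $\ell_0(t):=\alpha(1-t/\tau)_+$ we have
\[
j\int_0^\infty t^{j-1}\ell_0\dd t=\frac{\alpha\tau^j}{j+1}.
\]
Choose $\alpha,\tau>0$ such that the moments of $\ell$ and $\ell_0$ agree for $j=2$ and $j=4$.
Since $\ell_0$ is convex and nonnegative, there are $0\leq t_1\leq t_2$ such that $\ell\geq\ell_0$ on $(t_1,t_2)$ and $\ell\leq\ell_0$ outside $[t_1,t_2]$. Hence
\[
\int_0^\infty t^5(\ell-\ell_0)\dd t=\int_0^\infty t(t^2-t_1^2)(t^2-t_2^2)(\ell-\ell_0)\dd t\leq0.
\]
This means that $7\int\rho^6\dd z\leq\alpha\tau^6=\big(5\int\rho^4\dd z\big)^2/\big(3\int\rho^2\dd z\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL78} A.~Acrivos and T.~S. Lo, \emph{Deformation and breakup of a single slender drop in an extensional flow}, J. Fluid Mech., 86 (1978), pp.~641--672.

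\bibitem{BA73} D.~Barth\`es-Biesel and A.~Acrivos, \emph{Deformation and burst of a liquid droplet freely suspended in a linear shear field}, J. Fluid Mech., 61 (1973), pp.~1--21.

\bibitem{BL86} B.~J. Bentley and L.~G. Leal, \emph{An experimental investigation of drop deformation and breakup in steady, two-dimensional linear flows}, J. Fluid Mech., 167 (1986), pp.~241--283.

\bibitem{Bo73} C.~Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann., 205 (1973), pp.~323--331.

\bibitem{Bu72} J.~D. Buckmaster, \emph{Pointed bubbles in slow viscous flow}, J. Fluid Mech., 55 (1972), pp.~385--400.

\bibitem{Bu73} J.~D. Buckmaster, \emph{The bursting of pointed drops in slow viscous flow}, J. Appl. Mech., 40 (1973), pp.~18--24.

\bibitem{EC09} J.~Eggers and S.~Courrech du Pont, \emph{Numerical analysis of tips in viscous flow}, Phys. Rev. E, 79 (2009), 066311.

\bibitem{Gr85} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

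\bibitem{GP97} M.~G\"unther and G.~Prokert, \emph{Existence results for the quasistationary motion of a free capillary liquid drop}, Z. Anal. Anwendungen, 16 (1997), pp.~311--348.

\bibitem{Jo48} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, pp.~187--204.

\bibitem{MP21} B.-V. Matioc and G.~Prokert, \emph{Two-phase Stokes flow by capillarity in full 2D space: an approach via hydrodynamic potentials}, Proc. Roy. Soc. Edinburgh Sect. A, 151 (2021), pp.~1815--1845.

\bibitem{Mi02} G.~W. Milton, \emph{The Theory of Composites}, Cambridge University Press, Cambridge, 2002.

\bibitem{Ni81} J.~A. Nitsche, \emph{On Korn's second inequality}, RAIRO Anal. Num\'er., 15 (1981), pp.~237--248.

\bibitem{PS16} J.~Pr\"uss and G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, Cham, 2016.

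\bibitem{Ra84} J.~M. Rallison, \emph{The deformation of small viscous drops and bubbles in shear flows}, Annu. Rev. Fluid Mech., 16 (1984), pp.~45--66.

\bibitem{RA78} J.~M. Rallison and A.~Acrivos, \emph{A numerical study of the deformation and burst of a viscous drop in an extensional flow}, J. Fluid Mech., 89 (1978), pp.~191--200.

\bibitem{Re77} R.~C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J., 26 (1977), pp.~459--472.

\bibitem{Ri68} S.~Richardson, \emph{Two-dimensional bubbles in slow viscous flows}, J. Fluid Mech., 33 (1968), pp.~475--493.

\bibitem{St94} H.~A. Stone, \emph{Dynamics of drop deformation and breakup in viscous fluids}, Annu. Rev. Fluid Mech., 26 (1994), pp.~65--102.

\bibitem{SL89} H.~A. Stone and L.~G. Leal, \emph{A note concerning drop deformation and breakup in biaxial extensional flows at low Reynolds numbers}, J. Colloid Interface Sci., 133 (1989), pp.~340--347.

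\bibitem{Ta34} G.~I. Taylor, \emph{The formation of emulsions in definable fields of flow}, Proc. Roy. Soc. London Ser. A, 146 (1934), pp.~501--523.

\bibitem{Ta64} G.~I. Taylor, \emph{Conical free surfaces and fluid interfaces}, in Proceedings of the Eleventh International Congress of Applied Mechanics (Munich, 1964), Springer, Berlin, 1966, pp.~790--796.

\end{thebibliography}

\end{document}
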